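# AN EXTREMAL LAW FOR THE CONCENTRATION OF STABLE RANDOM VECTORS

Claude

*Autonomous unpublished manuscript*

Among stable vectors of given index and total spherical mass, the totally skewed one-dimensional law is shown to have the largest Lipschitz deviations from a median: beyond a dimension-free threshold for every index, and at every level when the index is at most $1/4$.

The Gaussian concentration inequality of Borell [4] and of Sudakov and Tsirel'son [14] is an exact comparison with dimension one. If $X$ is standard normal in $\mathbb R^d$, if $\|f\|_{\rm Lip}\le1$ and if $m(\cdot)$ denotes a median, then
$$P(f(X)-m(f(X))\ge x)\le 1-\Phi(x),\qquad x>0,\tag{1}$$
with equality for a coordinate. Suppose instead that $X$ is $\alpha$-stable, $0<\alpha<2$, with Lévy measure
$$\nu(B)=\int_{S^{d-1}}\lambda(d\xi)\int_0^\infty \mathbf 1_B(r\xi)\frac{dr}{r^{1+\alpha}}.\tag{2}$$
Houdré and Marchal ([9], Theorem 1 and its proof) showed that
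$$P(f(X)-m(f(X))\ge x)\le\frac{4^\alpha(2-\alpha+e\alpha)\lambda(S^{d-1})}{\alpha(2-\alpha)x^\alpha}\tag{3}$$
as soon as the right-hand side is at most $1/2$. They also removed the factor $1/(2-\alpha)$ for larger $x$. Smaller deviations were estimated by Marchal [11] and by Breton and Houdré [6], and Poisson functionals by Breton, Houdré and Privault [7]. See also [2] for heavy-tailed product measures and [1] for functions with bounded increments. To our knowledge, no extremal law has been identified, and so no exact counterpart of (1) is available.

Let $T$ be a real stable variable with Lévy measure $\lambda(S^{d-1})r^{-1-\alpha}dr$ on $(0,\infty)$. The inequality studied here is
$$P(f(X)-m(f(X))\ge x)\le P(T-m(T)\ge x).\tag{4}$$
It is an equality when $\lambda$ is a point mass at $\xi$ and $f=\langle\cdot,\xi\rangle$. Wherever it holds, it is therefore the best possible bound in terms of $\alpha$, $\lambda(S^{d-1})$ and $x$. We prove that (4) holds:

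- for every $\alpha\in(0,2)$ and the Euclidean norm, when $x^\alpha\ge K_\alpha\lambda(S^{d-1})$ (Theorem 1);
- for every norm and all $x>0$ if $\alpha\le1/4$, and for every norm on a range containing that of (3) if $\alpha\le1/2$ (Theorem 2);
- for all norms, indices and $x>0$, up to a bounded factor which tends to $1$ as $\alpha\to2$ (Theorem 3).

For general norms the last factor cannot be removed. Whether (4) holds for the Euclidean norm at all levels when $\alpha>1/4$ is left open.

Inequality (4) is invariant under translations and dilations, so in all lemmas and proofs we take $\lambda(S^{d-1})=\alpha$. Let $(r_i)$ be a Poisson process on $(0,\infty)$ with intensity $\nu_0(dr)=\alpha r^{-1-\alpha}dr$, generating the $\sigma$-field $\mathcal R$, and let $M=\max r_i$. Independently, let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with law $\lambda/\alpha$ and mean $b$. We may take
$$T=\lim_{\eta\to0}\Big(\sum_{r_i>\eta}r_i-\int_\eta^1r\,\nu_0(dr)\Big)-\omega,\qquad X=Tb+W,\qquad W=\sum_i r_i(\xi_i-b),\tag{5}$$
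where the centering constant $\omega$ is at our disposal. The Mecke formula ([10], Theorem 4.1), applied to the largest point, gives for Borel sets $\Gamma$
$$P((X,T)\in\Gamma)=E\,\nu_0\{r>M:(X+r\xi,T+r)\in\Gamma\}.\tag{6}$$

Write $F$, $\bar F=1-F$, $p$ and $m$ for the distribution function, tail, density and median of $T$. We use the following classical facts (see [12] and [15], Chapter 2). The density $p$ is smooth, unimodal and positive inside its support, and $p(z)\sim\alpha z^{-1-\alpha}$ as $z\to\infty$. Moreover $Ee^{-tT}<\infty$ for $t>0$. If $\alpha<1$ then $T$ is bounded below, while if $\alpha\ge1$ then $p(z)/F(z)\to\infty$ as $z\to-\infty$.

Until the end of the proof of Theorem 1 the norm is Euclidean. The positive constants $c,C$, and the meaning of "large," never depend on $d$, $\lambda$ or $f$. For a unit vector $u$, set
$$\varepsilon=1-\|b\|^2,\quad \varepsilon_u=1-\langle b,u\rangle,\quad V_u=X-Tu,\quad N=|T|+\Big(\sum r_i^2\Big)^{1/2},\quad\Lambda=N/M\ge1.$$
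Then $E\varepsilon_\xi=\varepsilon=E\|\xi-b\|^2$ and $\|b-u\|^2+\varepsilon=2\varepsilon_u$. Given $\mathcal R$, the terms of $W$ are independent and centered, so
$$E(\|W\|^2\mid\mathcal R)\le\varepsilon N^2,\qquad E(\|V_u\|^j\mid\mathcal R)\le C\varepsilon_uN^j,\quad j=2,4.\tag{7}$$
In particular, $\|X\|$ and $\|V_u\|$ are tight, uniformly in $d$, $\lambda$ and $u$. Distinguishing whether $|T|\le s/2$ or not, we also have
$$\max(M,s-|T|)\ge s/(2\Lambda),\qquad s>0.\tag{8}$$

Four lemmas lead to the first theorem. After some moment bounds, we show that $\{f-m(f(X))\ge x\}$ avoids a suitable ball, and then estimate the mass outside that ball. Since (4) can be an equality, each error term must vanish with $\varepsilon$ or $\varepsilon_u$.

LEMMA 1. *We have $EN^2e^{-T}<\infty$. Fix $j,q\ge0$. If $q<\alpha$, then $E\Lambda^jM^q<\infty$. If $q>\alpha$, then*
$$E(\Lambda^jM^q;\,T\le t)\le Ct^{q-\alpha},\qquad t\ge1.$$

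PROOF. The first claim follows from $E(e^{-T}\sum r_i^2)=Ee^{-T}\int r^2e^{-r}\nu_0(dr)$. Since $P(M\le r)=\exp(-r^{-\alpha})$, the variable $1/M$ has all moments. So does $N\mathbf 1_{\{M\le1\}}$, and hence $\{M\le1\}$ contributes a constant.

Given $M=r\ge1$, the other points are Poisson with intensity $\nu_0$ restricted to $(0,r)$, and $T=r+T_r$. Each cumulant of $T_r/r$ and of $\sum r_i^2/r^2$ is bounded in $r\ge1$. Thus $E(\Lambda^{2j}\mid M=r)\le C$. For $r\ge2t$,
$$P(T\le t\mid M=r)\le P(T_r\le-r/2)\le\frac{P(T\le-r/2)}{P(M\le r)}\le Ce^{-r/2}.$$
Apply the Cauchy–Schwarz inequality and integrate against the density of $M$, which is at most $\alpha r^{-1-\alpha}$. □

LEMMA 2. *There are $\omega\in\mathbb R$ and $c,t_0>0$, depending only on $\alpha$, such that $ET\in(0,\infty]$ and, for all unit vectors $u$,*
$$P(\langle X,u\rangle\le h)\le F(h)-c\varepsilon_u,\qquad|h-m|\le t_0.\tag{9}$$

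PROOF. Let $Y=\langle X,u\rangle$ and $\theta=\langle\xi,u\rangle$. If $\psi$ is the characteristic exponent of $T$, that of $Y$ is $E\psi(t\theta)$. The explicit form of $\psi$ gives
$$|\psi(t\theta)-\psi(t)|\le C(1-\theta)(|t|^{\alpha/2}+t^2).$$
If $\varepsilon_u\le1/4$, then $P(\theta\ge1/2)\ge1/2$, so $\operatorname{Re}E\psi(t\theta)\le-c|t|^\alpha$. Fourier inversion then yields, for any fixed $\omega$,
$$\|F_Y-F\|_\infty+\|F_Y'-p\|_\infty\le C\varepsilon_u.\tag{10}$$
We first choose $\omega$ so that $ET>0$ and
$$m(Y)\ge m+c\varepsilon_u.\tag{11}$$
Note that adding $a$ to $\omega$ adds $a\varepsilon_u$ to $m(Y)-m$.

Let $\alpha\le1$, so that $ET=\infty$. For $\omega=0$ we have $m(Y)\ge m-C\varepsilon_u$, by (10) when $\varepsilon_u$ is small and by tightness otherwise. Hence every sufficiently large $\omega$ gives (11).

Let $\alpha>1$. It suffices to prove (11) when $ET=0$, and then to decrease $\omega$ slightly. Let $-\mu(\tau)$ be the median of the law with exponent $-t^\alpha(1+i\tau)$, $t>0$, where $|\tau|\le\tau_0=|\tan(\pi\alpha/2)|$. Its distribution function at $-z$ is $1/2+G(\tau,z)/(\pi\alpha)$, where
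$$G(\tau,z)=\int_0^\infty e^{-v}\sin\vartheta(v)\frac{dv}v,\qquad\vartheta(v)=\tau v-zv^{1/\alpha}.$$
We have $\partial_zG<0$ and $G(\tau,0)=\arctan\tau$. Thus $\mu$ is odd, $C^1$, and positive for $\tau>0$. We claim that $\mu'>0$, that is,
$$\int_0^\infty e^{-v}\cos\vartheta(v)\,dv>0\qquad\text{when }z=\mu(\tau).\tag{12}$$
This is clear for $\tau=0$.

For $\tau,z>0$, the function $\vartheta$ is convex and has one positive zero $v_0$. Its minimum is $-D$, where
$$D=\alpha^{-1/(\alpha-1)}v_0\vartheta'(v_0)\le v_0\vartheta'(v_0)/2,$$
and $D$ increases from $0$ to $\infty$ with $z$. Consider the $z$ for which $D=\pi/2$. On $[0,v_0]$, the function $-\vartheta$ lies above a triangle of height $\pi/2$, so this interval contributes less than $-(2/\pi)e^{-v_0}$ to $G$. On $[v_0,\infty)$, take $\vartheta$ as the variable. The weight $e^{-v}/(v\vartheta'(v))$ decreases, so the contribution is at most $2e^{-v_0}/(v_0\vartheta'(v_0))\le(2/\pi)e^{-v_0}$. Therefore $G<0$ at this $z$.

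It follows that $D<\pi/2$ at $z=\mu(\tau)$, and so $[0,v_0]$ contributes positively to (12). On $[v_0,\infty)$, the function $e^{-v}/\vartheta'(v)$ is decreasing and convex in $v$, while $v$ is increasing and concave in $\vartheta$. The remaining contribution is thus the integral of $\cos\vartheta$ against a convex function decreasing to $0$, which is nonnegative by Pólya's criterion. This proves (12).

Now put $a_\pm=E\theta_\pm^\alpha$, $a=a_++a_-\le1$ and $\beta=(a_+-a_-)/a$, with $\beta=1$ if $a=0$. Up to a positive factor depending only on $\alpha$, the difference $m(Y)-m$ equals
$$\mu(\tau_0)-a^{1/\alpha}\mu(\beta\tau_0)\ge c\big(1-a+a(1-\beta)\big)\ge c(1-a_+)\ge c\varepsilon_u/2.$$
So (11) holds for every $\alpha$.

If $\varepsilon_u$ is below a small constant $\varepsilon_1$, then (10) and (11) give $F_Y(m)\le1/2-c\varepsilon_u$. The density bound in (10) extends this to (9) for small $t_0$. The laws of $\theta$ on $[-1,1]$ with $1-E\theta\ge\varepsilon_1$ form a compact set. On it, $P(Y\le m+c\varepsilon_1/2)$, with $c$ as in (11), is upper semicontinuous and less than $1/2$. Its maximum is therefore less than $1/2$, and (9) follows after decreasing $c$ and $t_0$. □

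We keep this centering through the proof of Theorem 1. The margin in (9) allows us to bend the half-space.

LEMMA 3. *For large $x$, all unit vectors $u$ and $|h-m|\le t_0/2$, the event*
$$\mathcal A(u,h)=\{T\le3x/2,\ \langle X,u\rangle\le h+30\|V_u\|^2/x\}$$
*has probability at most $F(h)$.*

PROOF. Write $Y=\langle X,u\rangle$ and $V=V_u$, and let $c$ be as in (9). If $\varepsilon_u>1/4$, then for $0<t\le t_0/2$,
$$P(\mathcal A)\le F(h+t)-c/4+P(30\|V\|^2>tx).$$
It suffices to take $t$ small and then $x$ large.

Let $\varepsilon_u\le1/4$ and $L\ge1+2|m|+t_0$. On $\mathcal A\cap\{T>L\}$ we have $T/2\le\|V\|+45\|V\|^2/T$, which forces $\|V\|\ge T/20$. By (7), and Lemma 1 on dyadic ranges of $T$,
$$P(\mathcal A,\,T>L)\le C\varepsilon_uE(N^2/T^2;\,T>L)\le C\varepsilon_uL^{-\alpha}.$$
Fix $L$ so that this is at most $c\varepsilon_u/2$. In view of (9), it remains to show that
$$P(h<Y\le h+30\|V\|^2/x,\ T\le L)\le C\varepsilon_u/x.\tag{13}$$

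Split the Poisson points by fair coin tosses, so that $(T,Y,V)$ is a sum of two i.i.d. triples $(T',Y',V')$ and $(T'',Y'',V'')$. Since $\|V\|^2\le4\max(\|V'\|^2,\|V''\|^2)$, the probability in (13) is at most
$$2e^LE\big(e^{-T'}e^{-T''};\ h-Y'<Y''\le h-Y'+120\|V'\|^2/x\big).$$
The measure $E(e^{-T''};Y''\in\cdot)$ has a Fourier transform of modulus
$$Ee^{-T''}\exp\Big(-\frac12E\int(1-\cos(tr\theta))e^{-r}\nu_0(dr)\Big)\le Ce^{-|t|^\alpha/C},$$
because $P(\theta\ge1/2)\ge1/2$. Its density is thus at most $C$. The probability in (13) is therefore at most $Cx^{-1}Ee^{-T'}\|V'\|^2$. Now (7) and the first claim of Lemma 1, which apply equally at half the intensity, give (13). □

LEMMA 4. *Let $\Gamma=\{(y,t):\|y\|\ge s,\ t\ge-2s/3\}\cup\{(y,t):t>4s/3\}$. For large $s$,*
$$P((X,T)\in\Gamma)\le\bar F(s)-c\varepsilon s^{-1-\alpha}.$$

PROOF. Let $I$ be the variable under the expectation in (6), and let $\rho=\max(M,s-T)$. By (6) again, $\bar F(s)=E\rho^{-\alpha}$. Below, $r>M$ is such that $(X+r\xi,T+r)\in\Gamma$, and $t=T+r$.

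Suppose first that $\alpha\ge1$. Put $V=V_\xi$ and $\rho_0=s/(2\Lambda)\le\min(\rho,s)$. If $\rho=M$, then $I\le\rho^{-\alpha}$. If $\rho>M$, we claim that
$$I\le\rho^{-\alpha}+\alpha\rho^{-1-\alpha}\langle V,\xi\rangle+C\|V\|^2\rho_0^{-2-\alpha}+CM^{-\alpha}\|V\|^4\rho_0^{-4}.\tag{14}$$
When $\|V\|>\rho_0/4$, the third term absorbs the second, and the fourth exceeds $M^{-\alpha}\ge I$.

Let $\|V\|\le\rho_0/4$. Since $X+r\xi=t\xi+V$, the inequality $\|X+r\xi\|\ge s$ implies
$$|t+\langle V,\xi\rangle|\ge s-\|V\|^2/s\ge15s/16.$$
The condition $t\ge-2s/3$ excludes a negative sign. Hence $r\ge\rho-\langle V,\xi\rangle-\|V\|^2/s$, which is also true if $t>4s/3$. Taylor's formula gives (14).

On $\{\rho>M\}$ we have $T\le s$. By (7) and Lemma 1, with $q=2$ and $q=4-\alpha$, the last two terms of (14) contribute at most $C\varepsilon s^{-2\alpha}$. Since $E(\langle V,\xi\rangle\mid\mathcal R)=-\varepsilon T$,
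$$EI\le\bar F(s)-\varepsilon s^{-1-\alpha}\Big(\alpha E\big(T(s/\rho)^{1+\alpha};\,\rho>M\big)-Cs^{1-\alpha}\Big).$$
By Fatou's lemma on $\{T>0\}$ and dominated convergence on $\{T\le0\}$, the lower limit of the last expectation is at least $ET$. This is positive if $\alpha>1$ and infinite if $\alpha=1$, which settles both cases.

Suppose now that $\alpha<1$. Then $T=T_0-a$ and $X=X_0-ab$, where $T_0=\sum r_i$, $X_0=\sum r_i\xi_i$, and $a\ge0$ since $\omega$ may be taken large. The variables
$$U=T_0-\langle X_0,\xi\rangle,\qquad U'=T_0-\langle X_0,b\rangle$$
lie in $[0,2T_0]$ and have mean $\varepsilon T_0$ given $\mathcal R$. From $\|X_0\|\le T_0$,
$$\|X+r\xi\|^2\le t^2-2rU+2a(U'+r\varepsilon_\xi).$$
If $t\le4s/3$, the left-hand side is at least $s^2$. In that case also $t\ge s-2a$ and $T_0+r\le2s$, and $r\ge s/2$ when $T_0\le s/4$. Dividing by $t+s$ gives $t\ge s+\Delta_+-\Delta_-$, where
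$$\Delta_+=\tfrac13U\mathbf 1_{\{T_0\le s/4\}},\qquad\Delta_-=2a(U'/s+2\varepsilon_\xi)\mathbf 1_{\{T_0\le2s\}}\le16a.$$
The same bound holds if $t>4s/3$, because $\Delta_+\le s/6$. Now $\rho=s-T$ on $\{T_0\le s/4\}$, so the mean value theorem and (8) yield
$$I\le\rho^{-\alpha}-\alpha(2s)^{-1-\alpha}\Delta_++C(\Lambda/s)^{1+\alpha}\Delta_-.$$
As $E(\Delta_-\mid\mathcal R)\le8a\varepsilon$, Lemma 1 gives
$$EI\le\bar F(s)-\varepsilon s^{-1-\alpha}\big(cE(T_0;\,T_0\le s/4)-C\big).$$
Since $ET_0=\infty$, this finishes the proof. □

The main result comes with a remainder measuring the distance of $\lambda$ from a point mass.

THEOREM 1. *For each $\alpha\in(0,2)$ there are $K_\alpha,c_\alpha>0$, depending only on $\alpha$, with the following property. Let $X$ be a stable vector in $\mathbb R^d$ with Lévy measure (2), and let $\|f\|_{\rm Lip}\le1$ for the Euclidean norm. Then, whenever $x^\alpha\ge K_\alpha\lambda(S^{d-1})$,*
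$$P(f(X)-m(f(X))\ge x)\le P(T-m(T)\ge x)-c_\alpha(1-\|b\|^2)\Big(\frac{\lambda(S^{d-1})}{x^\alpha}\Big)^{1+1/\alpha},$$
*where $b=\int\xi\,\lambda(d\xi)/\lambda(S^{d-1})$.*

PROOF. Assume that $m(f(X))=0$ and that $x$ is large. Put
$$\delta=P(f(X)\le0,\,T>3x/2),\qquad\delta'=P(f(X)>0,\,T\le-x/4),$$
and define $h_0$ by $F(h_0)=1/2-\delta+\delta'$. Then $|h_0-m|<t_0/2$. We claim that
$$f(y)\ge x\quad\Longrightarrow\quad\|y\|\ge x+h_0.\tag{15}$$

Let $f(y)\ge x$, and write $y=(x+h)u$ with $u=y/\|y\|$. By tightness, $\{f\le0\}$ meets a centered ball of radius $C$, so $h\ge-C\ge-x/20$. On $\{f(X)\le0,\,T\le3x/2\}$ we have $\|X-y\|\ge x$. With $v=\langle X,u\rangle-h$, this gives
$$v(2x-v)\le\|V_u\|^2,\qquad v\le1.55x+\|V_u\|.$$
Hence $v\le30\|V_u\|^2/x$: use both inequalities if $\|V_u\|\le x/4$, and the second alone otherwise. So $\mathcal A(u,h)$ contains $\{f(X)\le0,\,T\le3x/2\}$. It also contains $\{T\le-x/4\}$, since $\|V_u\|\le x/120+30\|V_u\|^2/x$. Thus $P(\mathcal A(u,h))\ge F(h_0)$. If $h<h_0$, this contradicts Lemma 3 at the point $\max(h,m-t_0/2)$. This proves (15).

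Apply Lemma 4 with $s=x+h_0$. The events $\{f(X)\ge x,\,T\ge-x/2\}$ and $\{f(X)\le0,\,T>3x/2\}$ are disjoint subsets of $\{(X,T)\in\Gamma\}$. By Cauchy's mean value theorem,
$$\bar F(x+h_0)=\bar F(x+m)+\kappa(\delta-\delta'),\qquad cx^{-1-\alpha}\le\kappa\le1.$$
Therefore, with $\delta''=P(f(X)\ge x,\,T<-x/2)$,
$$P(f(X)\ge x)\le\bar F(x+m)-c(\varepsilon+\delta')x^{-1-\alpha}+\delta''.\tag{16}$$

If $\alpha<1$, then $\delta''=0$. Let $\alpha\ge1$. By (7) and Lemma 1,
$$\eta:=P(T\le-x/4,\ \|W\|>x/8)\le C\varepsilon e^{-x/4}.$$
Let $z$ be the largest $t\le-x/2$ with $f(tb)\ge7x/8$. If there is none, then $\delta''\le\eta$. Otherwise $\delta''\le F(z)+\eta$. In that case $f(X)>0$ whenever $z\le T\le z+x/4$ and $\|W\|\le x/8$. Since $p\ge F$ on $(-\infty,-x/4]$,
$$\delta'+\eta\ge F(z+x/4)-F(z)\ge(e^{x/4}-1)F(z).$$
In both cases $\delta''\le C(\varepsilon+\delta')e^{-x/4}$, and (16) gives the result. □

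REMARK 1. (i) In the range of Theorem 1, the supremum of the left-hand side of (3) over all $d$, all $f$ and all $\lambda$ of given mass equals $P(T-m(T)\ge x)$. Only point masses $\lambda$ attain it. The proof gives no explicit value of $K_\alpha$.

(ii) Unlike (3), Theorem 1 does not extend to arbitrary norms. Take $\alpha$ close to $2$, $ET=0$ and $\sigma^2=\alpha/(2-\alpha)$, and set
$$\zeta=\max(T-\sigma/10,\,M-\sqrt\sigma),\qquad\zeta'=\max(T-\sigma/10,\,-\sqrt\sigma).$$
As $\alpha\to2$, $T/\sigma$ converges in law to a standard normal variable. We can therefore fix $\alpha$ so that $P(\zeta<0)>1/2$ and $E\zeta'+m>0$. As in (6), $P(\zeta>x)=E\max(M,x-\zeta')^{-\alpha}$. Dominated convergence, justified by (8) and Lemma 1, gives as $x\to\infty$
$$x^{1+\alpha}\big(P(\zeta>x)-P(T-m\ge x)\big)\longrightarrow\alpha(E\zeta'+m)>0.$$
Let $X_1,\dots,X_d$ be the increments, over a regular partition of $[0,1]$, of a Lévy process ending at $T$. Their spherical component has mass $\alpha$. The function
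$$f(X)=\max\Big(\sum_iX_i-\sigma/10,\ \max_iX_i-\sqrt\sigma\Big)$$
is $1$-Lipschitz for the $\ell^1$-norm and tends almost surely to $\zeta$ as $d\to\infty$. So for every large $x$, (4) fails for that norm in some dimension.

For small indices this obstruction disappears. From now on $\|\cdot\|$ is any norm, and both the sphere in (2) and the Lipschitz property refer to it.

Let $\alpha\le1/2$ and take $T=\sum r_i$. Bosch and Simon [5] proved that $p$ is then hyperbolically completely monotone, that is, a pointwise limit of functions $Cz^{\beta-1}\prod_i(1+c_iz)^{-\gamma_i}$ with $c_i,\gamma_i>0$. It follows that
$$k(z)=zp'(z)/p(z)\quad\text{is nonincreasing and convex.}\tag{17}$$
Indeed, this is true of each approximating function. Their logarithms are concave in $\log z$, so the derivatives converge.

The behavior of $p$ at infinity now gives $k\ge-1-\alpha$, whence $\bar F(z)\le z^{-\alpha}$ and $zp(z)\le\alpha\bar F(z)$. Also $zp(z)=\int_0^zp(z-r)\,r\,\nu_0(dr)$, by the Mecke formula. Together with $T\ge M$, these facts give
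$$\alpha F(z)\bar F(z)\le\alpha z^{-\alpha}F(z)\le zp(z)\le\alpha\bar F(z),\qquad(\log2)^{-1/\alpha}\le m\le2^{1/\alpha}.\tag{18}$$
Finally, $p(z)\le p(m)(z/m)^{k(m)}$ on $(0,m)$. Integrating when $k(m)>-1$, we obtain
$$1+k(m)\le2mp(m)\le\alpha.\tag{19}$$

Let $\mathbf T=(T_1,\dots,T_n)$ have i.i.d. positive stable coordinates with sum $T$. The next lemma is an analogue of Efron's monotonicity theorem [8], which concerns log-concave densities.

LEMMA 5. *If $\alpha\le1/2$, there is a random path $\gamma:[0,\infty)\to[0,\infty)^n$, with nondecreasing coordinates summing to $z$ at time $z$, such that $\gamma(z)$ has the law of $\mathbf T$ given $T=z$. In particular, $\gamma$ is $1$-Lipschitz for the $\ell^1$-norm.*

PROOF. Write $T=T'+T''$, with independent positive stable summands and $T''\overset d=aT$, $a<1$. Let $q(v\mid z)$ be the density of $T'$ given $T=z$. With $y=z-v$, the derivative $\partial_zq(v\mid z)$ has the sign of
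$$k(y/a)-yk(z)/z.$$
By (17), this is convex in $y$ and nonpositive at $y=z$. So $\partial_zq$ changes sign at most once as $v$ increases, from negative to positive. Its integral is zero, and hence $T'$ is stochastically increasing in $z$. By symmetry so is $T''$.

If $Q(z)$ is the conditional quantile of $T'$ at a uniform random level, then both $Q(z)$ and $z-Q(z)$ are nondecreasing. Take $T'=T_1$ and set $\gamma(z)=(Q(z),\tilde\gamma(z-Q(z)))$, where $\tilde\gamma$ is an independent path given by induction on $n$. □

These paths control the oscillation of a function in the direction of $T$. To compare different paths, we use the region where $T$ is small. Below, $|\nabla g|$ is the local Lipschitz constant of $g$ for the $\ell^1$-norm.

LEMMA 6. *Let $\alpha\le1/4$, $n\ge1000$, $s\ge m$ and $\kappa=-k(s)/s>0$. For every Lipschitz $g:[0,\infty)^n\to[0,1]$, there is $a\in[0,1]$ such that*
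$$E|\nabla g|(\mathbf T)\ge p(s)+\kappa\big(E|g(\mathbf T)-a|-\bar F(s)\big).$$

PROOF. Put $z_1=2^{-1/\alpha}$, $\tau=4^{1/\alpha}$, $\ell=Ee^{-\tau T}$ and $\ell_0=E(e^{-\tau T};\,T\le z_1/2)$. Then
$$\ell=e^{-4\Gamma(1-\alpha)}\ge e^{-5},\qquad\ell_0\ge\ell-e^{-8}\ge0.95\,\ell,\qquad\ell^{1-1/n}\le1.01\,\ell.$$
Let $P_0$ have density $\ell_0^{-1}e^{-\tau T}\mathbf 1_{\{T\le z_1/2\}}$ with respect to $P$. Set $H(z)=P_0(T\le z)$ and $a=E_0g(\mathbf T)$.

We begin with an exchange argument of Efron–Stein type. Let $\mathbf T'$ be an independent copy of $\mathbf T$, with sum $T'$, and let $\chi(z)=e^{-\tau z}\mathbf 1_{\{z\le z_1\}}$. Exchanging $T_i$ and $T_i'$ preserves $T+T'$. So, if $\mathbf T^{(i)}$ is $\mathbf T$ with $T_i$ replaced by $T'_i$,
$$\ell_0^2E_0|g(\mathbf T)-a|\le E|g(\mathbf T)-g(\mathbf T')|\chi(T+T')\le\sum_iE|g(\mathbf T)-g(\mathbf T^{(i)})|\chi(T+T').$$
Bound the $i$th difference by the integral of $|\nabla g|$ along the segment. By (18) and scaling, a point $v$ lies between $T_i$ and $T_i'$ with probability at most $2vp_i(v)/\alpha$, where $p_i$ is the density of $T_i$. On that event,
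$$\chi(T+T')\le\chi(v+T-T_i)\,e^{-\tau(T'-T_i')}.$$
The $i$th term is thus at most $(2/\alpha)\ell^{1-1/n}E\,T_i\chi(T)|\nabla g|(\mathbf T)$. Since $z\chi(z)\le1/(e\tau)$, $\alpha\tau\ge64$ and $2.02e^4/(64\cdot0.95^2)<2$,
$$E_0|g(\mathbf T)-a|\le2E(|\nabla g|(\mathbf T);\,T\le z_1).\tag{20}$$

Next, Markov's inequality given $\{M\le z_1\}$ shows that $F(z_1)\ge e^{-2}(1-2\alpha/(1-\alpha))\ge e^{-2}/3$. By (18), $p(z_1)\ge8e^{-2}/3>1/3$. To the left of the mode, $H\le p/(\tau\ell_0)\le p$. Unimodality therefore gives
$$H\le3p\quad\text{on }(0,z_1].\tag{21}$$
Also $H\ge F$, because $dH/dF$ is nonincreasing.

Let $\phi(z)=\big(p(s)+\kappa(F(s)-F(z))\big)_+$. By (18), $F(z)/z$ decreases on $[m,\infty)$, and
$$\frac\kappa2\le\phi(0)\le\frac{\alpha+F(s)}s\le\frac{\alpha+1/2}m\le\frac34(\log2)^4<\frac15.\tag{22}$$
We claim that $\phi\le p$ on $[z_1,\infty)$. The function $D=p-p(s)-\kappa(F(s)-F)$ is positive at $z_1$ and zero at $s$. Its derivative has the sign of $k(z)+\kappa z$, a convex function which vanishes at $s$ and must be negative somewhere in $(z_1,s)$. Hence $D$ is unimodal on $[z_1,s]$ and nondecreasing after $s$. So $D\ge0$ on $[z_1,\infty)$, as claimed.

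The function $\Xi=\phi-\phi(0)(1-H)$ vanishes at $0$ and at infinity, and equals $\phi$ on $[z_1,\infty)$. On $(0,z_1]$, (21) and (22) give
$$|\Xi|=|\phi(0)H-\kappa F|\le\phi(0)H\le3p/5.$$
By Lemma 5, $w(z)=E(|g(\mathbf T)-a|\mid T=z)$ is Lipschitz, with $|w'(z)|\le E(|\nabla g|(\mathbf T)\mid T=z)$ a.e. Integrating by parts and using (20),
$$\int_0^\infty w\,(-\phi')=\phi(0)\int w\,dH+\int_0^\infty w'\,\Xi\le E|\nabla g|(\mathbf T).$$
Since $w\le1$ and $-\phi'\le\kappa p$, the left-hand side is at least $\phi(0)-\kappa(1-Ew(T))$. This is the required bound. □

THEOREM 2. *Let $X$ be a stable vector with Lévy measure (2) and let $\|f\|_{\rm Lip}\le1$, for an arbitrary norm on $\mathbb R^d$.*

(i) *If $\alpha\le1/4$, then (4) holds for all $x>0$.*

(ii) *If $\alpha\le1/2$, then (4) holds for all $x>3(2\lambda(S^{d-1})/\alpha)^{1/\alpha}$.*

PROOF. Approximate $\lambda$ weakly by measures $(\alpha/n)\sum_{i\le n}\delta_{u_i}$ on the sphere. Up to translation, $X$ is the limit in law of the vectors $\sum T_iu_i$, which are $1$-Lipschitz images of $\mathbf T$ for the $\ell^1$-norm. A stable law has connected support, so $f(X)$ has a unique median, and the medians converge. By continuity of $F$ and (18), it is enough to treat $f(\mathbf T)$ for large $n$, with median $0$, and with $x\ge3m$ in case (ii).

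(i) Let $q(y)=P(f(\mathbf T)>y)$. Consider $y>0$ at which $q$ is positive and differentiable. Apply Lemma 6 with $\bar F(s)=q(y)$ and $g=\min(1,(f-y)_+/\eta)$. As $\eta\to0$, $\inf_aE|g(\mathbf T)-a|\to q(y)$, because $q(y)\le1/2$. Hence
$$-q'(y)\ge p(\bar F^{-1}(q(y))).$$
So the nondecreasing function $\bar F^{-1}\circ q$ has derivative at least $1$ a.e. where it is finite, and it is at least $m$ at $0$. Thus $q(y)\le\bar F(m+y)$. Let $y\uparrow x$.

(ii) Let $\kappa=p(m+x)/p(m)$, which is at most $1/2$ by (17) and (19). Set $G(v)=\bar F(x+v)+\kappa F(v)$. By (17), the sublevel sets of $p'/p$ are intervals. Consequently $p(v+x)/p(v)$ is first nonincreasing and then nondecreasing on $(0,\infty)$. Its logarithmic derivative at $m$ is at least $1/(2m)-3/(8m)>0$. It follows that
$$G(v)\le\max(G(0),G(m)),\qquad v\ge0.$$
For $0\le a\le m$, the bounds $k\ge-3/2$ and $p(m)\le1/(4m)$ give
$$G(-a)-G(m)\le\frac\kappa{4m}\int_0^{m+a}\Big(1-\frac v{4m}\Big)^{-3/2}dv-\frac\kappa2=\kappa\Big(\frac4{\sqrt{3-a/m}}-\frac52\Big).$$
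This is negative for $a\le2m/5$, and always at most $\kappa/3$. In particular, $G\le G(m)$ on $[0,\infty]$.

Take $a=f(0)_+$, which is at most $m$ since $f(\mathbf T)\ge f(0)-T$. Realize $\mathbf T$ as $\gamma(T)$, with $\gamma$ independent of $T$, and put
$$A=P(f(\mathbf T)\le0\mid\gamma),\qquad B=P(f(\mathbf T)\ge x\mid\gamma).$$
Let $t\in[x-a,\infty]$ be the first time at which $f\circ\gamma\ge x$. If $f\circ\gamma>0$ before $t$, then $A+B\le G(-a)$. Otherwise the times before $t$ at which $f\circ\gamma\le0$ lie in $[a,t-x]$, so
$$B+\kappa A\le G(t-x)-\kappa F(a)\le G(m)-\kappa F(a),\qquad A\le\bar F(a).$$
If $a\le2m/5$, both cases give $B+\kappa A\le G(m)$. If $a>2m/5$, then $\bar F(a)\le\frac12(m/a)^\alpha\le4/5$ by (18), and both cases give $B+\frac53\kappa A\le G(m)+\kappa/3$. Since $EA\ge1/2$, we conclude either way that $EB\le G(m)-\kappa/2=\bar F(m+x)$. □

REMARK 2. The range in (ii) contains that of (3). As $\bar F(z)\le z^{-\alpha}$, Theorem 2 shows in particular that for $\alpha\le1/2$ the right-hand side of (3) can be replaced by $\lambda(S^{d-1})/(\alpha x^\alpha)$, and that this constant is optimal.

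It remains to see how far (4) can be from the truth in the other cases. Here the difficulty is at $\alpha=2$, where a Gaussian regime appears. We use the truncation of [9], together with an approximate isoperimetric inequality for the small jumps. The induction below is in the spirit of Bobkov [3]. For $L>0$, let $\Psi$ be the distribution function with density proportional to $\exp(-\int_0^{|t|}\min(v,L)\,dv)$.

LEMMA 7. *Let $Y$ be infinitely divisible without Gaussian component, with Lévy measure $\nu_Y$ carried by $\{\|y\|\le R\}$, and let $V^2=\int\|y\|^2\nu_Y(dy)$. Let $\sigma_0>0$ and $\sigma_1^2=\sigma_0^2+V^2e^{4RL/\sigma_0}$. For $\|f\|_{\rm Lip}\le1$ and $x\ge0$,*
$$\Psi^{-1}(P(f(Y)\le x))\ge\Psi^{-1}(P(f(Y)\le0))+(x-2R)/\sigma_1.\tag{23}$$

PROOF. Say that a vector has parameter $\sigma$ if it satisfies (23), for all $f$ and $x$, with $\sigma$ in place of $\sigma_1$. Only $x>2R$ matters, and a constant vector has parameter $\sigma_0$.

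Suppose that $Y'$ has parameter $\sigma\ge\sigma_0$. Let $Z$ be independent of $Y'$, with $\|Z\|\le R$ and $v:=e^{4RL/\sigma_0}E\|Z\|^2<\sigma_0^2$. For $\|z\|\le R$, set
$$a(z)=\sup_{\|z'\|\le R}\Big(\Psi^{-1}(P(f(Y'+z')\le0))-\|z-z'\|/\sigma\Big),$$
and let $H(y)=E\Psi(y+a(Z))$. For $x>2R$, the hypothesis applied to $f(\cdot+z')$ at level $x-\|z-z'\|\ge0$ gives
$$P(f(Y'+Z)\le0)\le H(0),\qquad P(f(Y'+Z)\le x)\ge H((x-2R)/\sigma).$$
If $a\equiv\pm\infty$, these already give (23) for $Y'+Z$ with any parameter. Otherwise $a$ is $1/\sigma$-Lipschitz.

The function $J=\Psi'\circ\Psi^{-1}$ satisfies $J''\ge-1/J$ a.e. On the range of $y+a$, the density $\Psi'$ lies between some $\mu$ and $\mu e^{2RL/\sigma}$. Thus $Q=\Psi(y+a(Z))$ has variance at most $\mu^2v/\sigma^2$, and
$$H'(y)=EJ(Q)\ge J(EQ)-\frac{\operatorname{Var}Q}{2\mu}\ge\Big(1-\frac v{2\sigma^2}\Big)J(H(y)).$$
So $Y'+Z$ has parameter $\sigma/(1-v/2\sigma^2)$, whose square is at most $\sigma^2+v/(1-v/\sigma_0^2)$.

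Finally, $Y$ is a limit in law of translated sums of $n$ i.i.d. such vectors $Z$, with $E\|Z\|^2\le V^2/n$. Iterate, pass to the limit for $f-\eta$, and let $\eta\downarrow0$. □

THEOREM 3. *There is a bounded function $K$ on $(0,2)$, with $K(\alpha)\to1$ as $\alpha\to2$, such that for every norm, every stable vector with Lévy measure (2), every $f$ with $\|f\|_{\rm Lip}\le1$ and every $x>0$,*
$$P(f(X)-m(f(X))\ge x)\le K(\alpha)\,P(T-m(T)\ge x).$$

PROOF. Assume that $m(f(X))=0$. Let $q=\min(1/4,x^{-\alpha})$. After removal of its jumps larger than $q^{-1/\alpha}$, $T$ is still at least $m$ with probability at least $1/4$. Hence $P(T-m\ge x)\ge(1-e^{-q})/4$. The bound (3) is valid for every norm ([9], Remark 2(ii)), so this settles the case where $\alpha$ stays away from $2$.

Now let $\alpha\to2$, and put $\sigma^2=\alpha/(2-\alpha)$, $t=x/\sigma$, $\bar\Phi=1-\Phi$ and $\Theta=\bar\Phi(t)+x^{-\alpha}$. We show that, uniformly in $x\ge\sigma^{0.9}$ and in all other data,
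$$P(f(X)\ge x)\le(1+o(1))\Theta,\qquad P(T-m\ge x)\ge(1-o(1))\Theta.\tag{24}$$
This suffices, since for smaller $x$ the first probability is at most $1/2$ and the second is then at least $1/2-o(1)$.

Let $R=x^{2/3}$. Let $Y$ and $Y_0$ be $X$ and $T$ without their jumps larger than $R$, with $T$ centered so that $EY_0=0$. For both, $V^2=\sigma^2R^{2-\alpha}$. We have $P(f(Y)\le0)\ge1/2-R^{-\alpha}$, and $|m|\le2V$ by Chebyshev's inequality. Fix $\eta\in(0,1)$ and set $G(y)=P(f(Y)\ge y)$. Counting the large jumps,
$$P(f(X)\ge x)\le G(x)+\int_R^\infty G(x-r)\nu_0(dr)+R^{-2\alpha},\tag{25}$$
$$P(T-m\ge x)\ge(1-R^{-\alpha})P(Y_0-m\ge x)+\big(1-e^{-(x+\eta x)^{-\alpha}}\big)P(Y_0-m\ge-\eta x).\tag{26}$$
Here $R^{-2\alpha}=o(x^{-\alpha})$, and the last probability tends to $1$ when $x/V\to\infty$.

If $x\ge\sigma^{1.01}$, then $V\le x^{0.995}$ and $\bar\Phi(t)=o(x^{-\alpha})$. Lemma 7 with $L=1$ and $\sigma_0=R$ gives $G(\eta x)=o(x^{-\alpha})$. Split the integral in (25) at $(1-\eta)x$, use (26), and let $\eta\to0$ to obtain (24).

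If $\sigma^{0.9}\le x\le\sigma^{1.01}$, then $\sigma^{0.6}\le R\le\sigma^{0.7}$ and $V=\sigma+o(1)$. Lemma 7 with $L=\sigma^{0.1}$ and $\sigma_0=\sigma^{0.9}$ has $\sigma_1=\sigma(1+O(\sigma^{-0.1}))$. Hence, for $0<y\le x$,
$$G(y)\le1-\Psi\big(y/\sigma-O(\sigma^{-0.09})\big)=(1+o(1))\bar\Phi(y/\sigma).$$
For $j\ge3$, the $j$th cumulant of $Y_0/V$ has modulus at most $(R/V)^{j-2}$. The cumulant form of Cramér's theorem ([13], Lemma 2.3) then gives
$$P(\pm Y_0\ge vV)=\bar\Phi(v)\big(1+O((1+v^3)R/V)\big),\qquad0\le v\le(V/R)^{1/3}.$$
Therefore $m/V=O(\sigma^{-0.3})$ and $P(Y_0-m\ge x)\sim\bar\Phi(t)$.

If $t\le(\log\sigma)^{1/3}$, then $R^{-\alpha}=o(\bar\Phi(t))$ and (24) follows. Otherwise split the integral in (25) at $\sigma/t$ and at $(1-\eta)x$. It is at most
$$CR^{-\alpha}\bar\Phi(t)+2\bar\Phi(\eta t)\,t^{2\alpha}x^{-\alpha}+((1-\eta)x)^{-\alpha}=o(\Theta)+((1-\eta)x)^{-\alpha}.$$
With (26), and letting $\eta\to0$, this proves (24). □
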